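\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Planar graphs are nonrepetitively 416-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring is nonrepetitive if no path has the same sequence of
colours on its two halves. The maximum number of colours needed for a planar
graph was known to lie between $11$ and $768$. We improve both bounds. Every
planar graph has a nonrepetitive colouring with $416$ colours, and some planar
graph needs at least $12$. We also show that $8g+416$ colours suffice for graphs
of Euler genus $g$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $[t]=\{1,\dots,t\}$. A sequence
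$v_1,\dots,v_{2t}$ of vertices, with $t\ge1$, is \emph{repetitive} under a
colouring $\phi$ if $\phi(v_i)=\phi(v_{t+i})$ for all $i\in[t]$. A colouring is
\emph{nonrepetitive} if no path is repetitive. The least number of colours in a
nonrepetitive colouring of $G$ is denoted by $\pi(G)$.

We also use a stronger notion from \cite{DEJWW}. A \emph{lazy walk} is a
sequence of vertices in which consecutive terms are equal or adjacent. A
colouring is \emph{strongly nonrepetitive} if every repetitive lazy walk
$v_1,\dots,v_{2t}$ has $v_i=v_{t+i}$ for some $i\in[t]$. The least number of
colours in such a colouring is $\pi^*(G)$. Clearly $\pi(G)\le\pi^*(G)$.

\paragraph{Previous results.}
Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} asked whether $\pi$ is
bounded on planar graphs. Dujmovi\'c, Frati, Joret and Wood \cite{DFJW} proved
that $\pi(G)\le 8(1+\log_{3/2}n)$ for every $n$-vertex planar graph $G$.
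Dujmovi\'c, Esperet, Joret, Walczak and Wood \cite{DEJWW} then answered the
question by proving $\pi^*(G)\le768$. They also proved
$\pi^*(G)\le256\max\{2g,3\}$ for graphs of Euler genus $g$. In the other
direction, Ochem constructed a planar graph with $\pi(G)\ge11$
\cite[Appendix~A]{DFJW}. Determining the maximum of $\pi$ on planar graphs is
Open Problem~5.3 in Wood's survey \cite{Wood}. To our knowledge, $11$ and $768$
were the best known bounds.

\paragraph{New results.}
Our main result is the following.

\begin{theorem}\label{thm:upper}
Every planar graph $G$ satisfies $\pi(G)\le\pi^*(G)\le416$.
\end{theorem}

A standard reduction extends the proof to surfaces.

\begin{corollary}\label{cor:genus}
Every graph $G$ of Euler genus $g$ satisfies $\pi(G)\le\pi^*(G)\le8g+416$.
\end{corollary}

We also improve the lower bound.

\begin{theorem}\label{thm:lower}
There is a planar graph $G$ with $\pi(G)\ge12$.
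\end{theorem}

\paragraph{Method.}
The bound $768=3\cdot4^4$ comes from the partition of a planar graph into
\emph{tripods}, due to Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood
\cite{DJMMUW}, who built on work of Pilipczuk and Siebertz \cite{PS}. In that
colouring a vertex records which of the three legs of its tripod contains it.
It also records four integer coordinates, each encoded with four letters. Thus
each leg costs $256$ colours.

We use the same scheme of recursion through Sperner's lemma, but we stop a leg
as soon as it has a neighbour in the oldest part of the current boundary. As a
result, only one of the three legs has neighbours at a smaller value of the
first coordinate. On the other two legs, the parity of that coordinate turns out
to be enough. One of those two legs only joins a tripod to its predecessor, and
it can omit another coordinate altogether. The three legs then cost $256$, $128$
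and $32$ colours. The idea of restricting a repetitive walk to its smallest
level is taken from \cite{KP,DEJWW}.

\section{Two tools}

The first tool is due to K\"undgen and Pelsmajer \cite{KP}. It is stated for
lazy walks in finite paths in \cite[Section~2]{DEJWW}. The version for the
infinite path follows by K\"onig's lemma.

\begin{lemma}[\cite{KP}]\label{lem:word}
There is a map $w\colon\{0,1,2,\dots\}\to[4]$ with the following property. Let
$x_1,\dots,x_{2t}$ be nonnegative integers such that consecutive terms differ by
at most $1$. If $w(x_i)=w(x_{t+i})$ for all $i\in[t]$, then $x_i=x_{t+i}$ for
all $i\in[t]$.
\end{lemma}

We fix such a map $w$ throughout.

A \emph{plane triangulation} is a plane graph in which every face is bounded by
a triangle. An \emph{arc} of a cycle $F$ is a set of vertices that are
consecutive on $F$. We allow $\emptyset$ and $V(F)$ as arcs. The word
\emph{inside} always means strictly inside. The second tool is the following
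standard form of Sperner's lemma.

\begin{lemma}[Sperner]\label{lem:sperner}
Let $F$ be a cycle in a plane triangulation, with $V(F)$ partitioned into three
nonempty arcs. Partition the vertices on and inside $F$ into three classes, each
containing one of the arcs. Then some face inside $F$ has one vertex in each
class.
\end{lemma}

\section{A labelling of plane triangulations}

A \emph{labelling} gives each vertex $v$ the following data:
\begin{itemize}
\item a \emph{level} $\lambda(v)$ and a \emph{sublevel} $\mu(v)$, both
nonnegative integers;
\item a \emph{type}, which is one of $\mathsf a,\mathsf b,\mathsf c$;
\item a \emph{chain}, which is just a name from an unlimited supply;
\item a \emph{position} $p(v)$, which lies in $\{0,1,2,\dots\}$ for types
$\mathsf a$ and $\mathsf b$, and in $\{\frac12,\frac32,\frac52,\dots\}$ for
type $\mathsf c$.
\end{itemize}
The \emph{rank} of $v$ is the pair $(\lambda(v),\mu(v))$. Ranks are ordered
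lexicographically. Vertices $u$ and $v$ are \emph{close} if all of the following
hold:
\begin{itemize}
\item[(C1)] $|\lambda(u)-\lambda(v)|\le1$.
\item[(C2)] If $u$ and $v$ have the same level, then $|\mu(u)-\mu(v)|\le1$.
\item[(C3)] If $u$ and $v$ have the same rank, then they have the same chain and
$|p(u)-p(v)|\le1$. If in addition both have type $\mathsf c$, then $p(u)=p(v)$.
\end{itemize}
Every vertex is close to itself.

\begin{proposition}\label{prop:label}
Let $G$ be a plane triangulation, and let $T$ be a spanning tree of $G$ rooted at
a vertex of the outer face. Then $G$ has a labelling with the following
properties.
\begin{itemize}
\item[\textup{(P1)}] Suppose that $u$ and $v$ are the ends of a lazy walk in
which every internal term has greater rank than both $u$ and $v$. Then $u$ and
$v$ are close. In particular, adjacent vertices are close.
\item[\textup{(P2)}] A vertex of type $\mathsf b$ or $\mathsf c$ has no
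neighbour of smaller level.
\item[\textup{(P3)}] Distinct vertices with the same chain, position and type
have different depths in $T$.
\end{itemize}
\end{proposition}

\begin{proof}
We label the vertices in steps. A \emph{region of rank $(i,j)$} is a tuple
$(F;A,B,D)$, where $F$ is a cycle of labelled vertices and $A,B,D$ are disjoint
arcs with union $V(F)$, such that:
\begin{itemize}
\item[(R1)] $A\ne\emptyset$, and every vertex of $A$ has level $i-1$.
\item[(R2)] Every vertex of $B$ has rank $(i,j-1)$.
\item[(R3)] If $D\ne\emptyset$, then $B\ne\emptyset$, and the vertices of $D$
have rank $(i,j)$, types in $\{\mathsf a,\mathsf b\}$, a common chain and a
common position.
\end{itemize}
We maintain a plane subgraph $H$ of $G$ that contains the outer triangle and
whose vertices are exactly the labelled vertices. It satisfies two invariants.
\begin{itemize}
\item[(I1)] Every inner face of $H$ is bounded by a cycle whose vertices are
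pairwise close.
\item[(I2)] Every inner face of $H$ that contains a vertex of $G$ has been
assigned a region, with a specified rank, whose cycle is the boundary of that
face.
\end{itemize}
The regions in (I2) are called \emph{active}. Whenever we define a region with no
vertex inside its cycle, we discard it.

Initially $H$ is the outer triangle $F_0$. Give its vertices rank $(0,0)$ and a
common chain. Give them the types $\mathsf a,\mathsf b,\mathsf c$ and the
positions $0,0,\frac12$, respectively. Assign to the inner face the region
$(F_0;V(F_0),\emptyset,\emptyset)$ of rank $(1,0)$. Both invariants hold.

In each step, choose an active region $(F;A,B,D)$ of smallest rank, say $(i,j)$,
and replace it as follows.

\medskip\noindent\emph{Case 1: $D=\emptyset$, and $F$ has a chord drawn inside
it.}
Add this chord to $H$. Let $F'$ be either of the two new facial cycles, and put
$A'=A\cap V(F')$ and $B'=B\cap V(F')$. These are arcs of $F'$, since the cyclic
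order of $F'$ is induced by that of $F$. If $A'\ne\emptyset$, assign the region
$(F';A',B',\emptyset)$ of rank $(i,j)$. Otherwise every vertex of $F'$ has level
$i$, and we assign $(F';V(F'),\emptyset,\emptyset)$ of rank $(i+1,0)$.

\medskip\noindent\emph{Case 2: $D=\emptyset$, and $F$ has no chord drawn inside
it.}
Choose an edge $xy$ of $F$. If $B\ne\emptyset$, choose it with $x\in A$ and
$y\in B$. Let $xyz$ be the face of $G$ inside $F$ that is incident with $xy$. If
$z$ were on $F$, then $xz$ and $yz$ would be edges of $F$, and $F$ would bound
this face. That is impossible, since there is a vertex inside $F$. So $z$ is
inside $F$.

Give $z$ rank $(i,j)$, type $\mathsf a$, position $0$, and a chain that has not
been used before. Add $z$, $xz$ and $yz$ to $H$. The new faces are bounded by the
triangle $xyz$ and by the cycle $F'$ obtained from $F$ by replacing $xy$ with the
path $xzy$. If $B\ne\emptyset$, assign the region $(F';A,B,\{z\})$ of rank
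$(i,j)$. Otherwise assign $(F';A,\{z\},\emptyset)$ of rank $(i,j+1)$.

\medskip\noindent\emph{Case 3: $D\ne\emptyset$.}
Now $A$, $B$ and $D$ are all nonempty. Let $k$ be the common position of the
vertices of $D$. For each vertex $v$ inside $F$, define its \emph{successor} as
follows:
\begin{quote}
If $v$ has a neighbour in $A$, its successor is one such neighbour. Otherwise its
successor is its parent in $T$.
\end{quote}
The root of $T$ is not inside $F$, so the successor exists. It lies on or inside
$F$.

For $v$ on or inside $F$, let $Q(v)$ be the path that starts at $v$ and follows
successors until it first meets $F$. It does meet $F$, since every move that
stays inside $F$ decreases the depth in $T$. Put $v$ in class $A$, $B$ or $D$
according to the arc in which $Q(v)$ ends. All vertices of $Q(v)$ are in the same
class.

By Lemma~\ref{lem:sperner}, there is a face $v_Av_Bv_D$ of $G$ inside $F$ with
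$v_X$ in class $X$ for each $X\in\{A,B,D\}$. The paths $Q_X=Q(v_X)$ lie in
different classes, so they are pairwise disjoint. Define the \emph{legs}
$L_X=V(Q_X)\setminus V(F)$, which may be empty. Each vertex of a leg other than
the first is the parent in $T$ of the preceding one. Give all vertices of the
legs the rank $(i,j)$ and the chain of $D$. Give them types and positions as
follows:
\[
\begin{array}{c|ccc}
 & L_A & L_B & L_D\\ \hline
\text{type} & \mathsf a & \mathsf b & \mathsf c\\
\text{position} & k+1 & k+1 & k+\frac12
\end{array}
\]
Add the triangle $v_Av_Bv_D$ and the three paths $Q_X$ to $H$.

For distinct $X,Y\in\{A,B,D\}$, let $F_{XY}$ be the union of $Q_X$, $Q_Y$, the
edge $v_Xv_Y$, and the path in $F$ between the ends of $Q_X$ and $Q_Y$ that
avoids the third arc. Then $F_{XY}$ is either a cycle or a single edge. The new
faces of $H$ are the face $v_Av_Bv_D$ of $G$ and the interiors of those $F_{XY}$
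that are cycles. To the latter we assign the regions
\begin{align*}
&\bigl(F_{AB};\ A\cap V(F_{AB}),\ B\cap V(F_{AB}),\ L_A\cup L_B\bigr)
 &&\text{of rank }(i,j),\\
&\bigl(F_{AD};\ A\cap V(F_{AD}),\ V(F_{AD})\setminus A,\ \emptyset\bigr)
 &&\text{of rank }(i,j+1),\\
&\bigl(F_{BD};\ V(F_{BD}),\ \emptyset,\ \emptyset\bigr)
 &&\text{of rank }(i+1,0).
\end{align*}
The listed sets are arcs, and (R1)--(R3) hold for the following reasons. The
cycle $F_{AB}$ meets both $A$ and $B$, and all of $L_A\cup L_B$ has position
$k+1$. The cycle $F_{AD}$ meets $A$, and its other vertices lie in
$D\cup L_D\cup L_A$, so they have rank $(i,j)$. All vertices of $F_{BD}$ have
level $i$.

\medskip\noindent\emph{The invariants are preserved.}
We have checked (I2) in each case. For (I1), note that every vertex on a new face
is on $F$ or is newly labelled. The vertices of $F$ are already pairwise close. A
new vertex has rank $(i,j)$. It is close to each vertex of $A$, since their
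levels differ by exactly $1$. It is close to each vertex of $B$, since their
levels agree and their sublevels differ by exactly $1$. Finally, in Case~3, the
vertices of $D\cup L_A\cup L_B\cup L_D$ have the same rank and chain. Their
positions lie in $\{k,k+\frac12,k+1\}$, and those of type $\mathsf c$ all have
position $k+\frac12$. So they are pairwise close.

Every step adds an edge to $H$. (In Case~3 the triangle $v_Av_Bv_D$ is not $F$,
since there is a vertex inside $F$.) Hence the process ends, and by (I2) every
vertex is then labelled. A step of rank $(i,j)$ gives rank $(i,j)$ to all the
vertices it labels, and it creates only regions of rank at least $(i,j)$. Thus
the steps occur in nondecreasing order of rank.

\medskip\noindent\emph{Proof of \textup{(P1)}.}
We may assume $u\ne v$. Let $\rho$ be the larger of the ranks of $u$ and $v$.
Consider $H$ at the first moment when no active region has rank at most $\rho$.
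At that moment $V(H)$ is exactly the set of vertices of rank at most $\rho$. So
$H$ contains $u$ and $v$, but no internal term of the walk. Therefore the walk
either is an edge of $H$ or, apart from its ends, is drawn in a single inner face
of $H$. In both cases $u$ and $v$ lie on the boundary of a common inner face. They
are close by (I1).

\medskip\noindent\emph{Proof of \textup{(P2)}.}
The outer vertices have level $0$, so (P2) holds for them. Any other vertex $v$
of type $\mathsf b$ or $\mathsf c$ lies in $L_B\cup L_D$ in some application of
Case~3, say of rank $(i,j)$. Then $v$ has no neighbour in $A$, since otherwise
$v$ would be in class $A$. So each neighbour of $v$ is in $B\cup D$ or inside
$F$. All such vertices have level at least $i=\lambda(v)$.

\medskip\noindent\emph{Proof of \textup{(P3)}.}
The chain of the outer triangle consists of three vertices of different types.
Any other chain is created in Case~2 with a single vertex at position $0$. From
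then on, at most one active region has a nonempty third arc belonging to that
chain. Indeed, processing this region replaces it by at most one such region,
and increases the position of the third arc by $1$. No other step adds vertices
to the chain. Hence the vertices with a given chain, position and type form a
single vertex or a single leg. The vertices of a leg have distinct depths in $T$.
\end{proof}

\section{The upper bound}

Components can be coloured separately, and $4\cdot104=416$. So
Theorem~\ref{thm:upper} follows from the next statement.

\begin{proposition}\label{prop:colour}
Let $G$ be a connected planar graph, let $r\in V(G)$, and let $f(v)$ be the
distance from $r$ to $v$ in $G$. There is a colouring $\psi$ of $G$ with at most
$104$ colours such that $\phi(v)=\bigl(w(f(v)),\psi(v)\bigr)$ is strongly
nonrepetitive.
\end{proposition}

\begin{proof}
If $G$ has at most two vertices, take $\psi$ injective. Otherwise let $T$ be a
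breadth-first search tree of $G$ rooted at $r$, so that $f(v)$ is the depth of
$v$ in $T$. Add edges to $G$ to obtain a plane triangulation $G'$ with $r$ on the
outer face. Apply Proposition~\ref{prop:label} to $G'$ and $T$, and define
\[
\psi(v)=
\begin{cases}
\bigl(\mathsf a,\ w(\lambda(v)),\ w(\mu(v)),\ w(p(v))\bigr)
 &\text{if $v$ has type $\mathsf a$},\\
\bigl(\mathsf b,\ \lambda(v)\bmod2,\ w(\mu(v)),\ w(p(v))\bigr)
 &\text{if $v$ has type $\mathsf b$},\\
\bigl(\mathsf c,\ \lambda(v)\bmod2,\ w(\mu(v))\bigr)
 &\text{if $v$ has type $\mathsf c$}.
\end{cases}
\]
This uses at most $64+32+8=104$ colours.

Let $W=v_1,\dots,v_{2t}$ be a lazy walk in $G$ that is repetitive under $\phi$.
It is also a lazy walk in $G'$. For each $i\in[t]$, the vertices $v_i$ and
$v_{t+i}$ have the same type. For nonempty $I\subseteq[t]$, let $W[I]$ be the
subsequence of $W$ with indices in $I\cup\{t+i:i\in I\}$. This subsequence is
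repetitive, and it pairs $v_i$ with $v_{t+i}$ for each $i\in I$.

\medskip\noindent\emph{Step 1: $f(v_i)=f(v_{t+i})$ for all $i\in[t]$.}
The function $f$ changes by at most $1$ along each edge of $G$, so this follows
from Lemma~\ref{lem:word}.

\medskip\noindent\emph{Step 2: $\lambda(v_i)=\lambda(v_{t+i})$ for all
$i\in[t]$.}
By (P1) and (P2), if $u$ and $v$ are equal or adjacent and $v$ is not of type
$\mathsf a$, then
\begin{equation}\label{eq:level}
\lambda(u)-\lambda(v)\in\{0,1\}.
\end{equation}
In particular, two consecutive terms of $W$ have the same level if neither has
type $\mathsf a$.

Let $I_0=\{i\in[t]:v_i\text{ has type }\mathsf a\}$. If $I_0=\emptyset$, then
$\lambda$ is constant on $W$ and the claim holds. So assume $I_0\ne\emptyset$.
The sequence $W[I_0]$ consists of all terms of type $\mathsf a$. Consider two
consecutive terms of $W[I_0]$. If they are consecutive in $W$, their levels
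differ by at most $1$ by (P1). Otherwise the terms between them have a common
level $m$, and by \eqref{eq:level} both have level $m$ or $m+1$. So
Lemma~\ref{lem:word} applies to the levels along $W[I_0]$, and the claim holds
for all $i\in I_0$.

For the remaining indices, use induction on the distance to $I_0$ in $[t]$.
Suppose that the claim holds for $i$, and let $h\in[t]\setminus I_0$ with
$|h-i|=1$. Put $m=\lambda(v_i)=\lambda(v_{t+i})$. By \eqref{eq:level}, both
$\lambda(v_h)$ and $\lambda(v_{t+h})$ lie in $\{m-1,m\}$. They have the same
parity, since $\psi(v_h)=\psi(v_{t+h})$. Hence they are equal.

\medskip\noindent\emph{Step 3: restriction to the smallest rank.}
Let $I_1$ be the set of $i\in[t]$ such that $v_i$ has the smallest level
occurring on $W$. By Step~2, $I_1$ is nonempty and $W[I_1]$ consists of all terms
of that level. Between two consecutive terms of $W[I_1]$, all terms of $W$ have
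larger level, and hence larger rank. By (P1) and (C2), the sublevels of
consecutive terms of $W[I_1]$ differ by at most $1$. Every colour records
$w(\mu(v))$, so Lemma~\ref{lem:word} gives
\[
\mu(v_i)=\mu(v_{t+i})\qquad\text{for all }i\in I_1.
\]

Let $I_2\subseteq I_1$ be the set of $i\in[t]$ such that $v_i$ has the smallest
rank occurring on $W$. By what we have just shown, $I_2$ is nonempty and $W[I_2]$
consists of all terms of that rank. By (P1), consecutive terms of $W[I_2]$ are
close. By (C3), all terms of $W[I_2]$ have the same chain.

\medskip\noindent\emph{Step 4: $p(v_i)=p(v_{t+i})$ for some $i\in I_2$.}
By (C3), two consecutive terms of $W[I_2]$ that both have type $\mathsf c$ have
the same position. So the claim holds if all terms of $W[I_2]$ have type
$\mathsf c$.

Otherwise the set $I_3=\{i\in I_2:v_i\text{ has type $\mathsf a$ or }\mathsf b\}$
is nonempty. Consider two consecutive terms of $W[I_3]$. If they are consecutive
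in $W[I_2]$, their positions differ by at most $1$. If not, the terms between
them in $W[I_2]$ have type $\mathsf c$ and a common position $k+\frac12$. The two
terms then have integer positions within distance $1$ of $k+\frac12$, so both
positions lie in $\{k,k+1\}$. The colours of types $\mathsf a$ and $\mathsf b$
record $w(p(v))$. Thus Lemma~\ref{lem:word} applies to the positions along
$W[I_3]$, and $p(v_i)=p(v_{t+i})$ for all $i\in I_3$.

\medskip
Take $i$ as in Step~4. The vertices $v_i$ and $v_{t+i}$ have the same chain,
position and type. By Step~1 they have the same depth in $T$. By (P3),
$v_i=v_{t+i}$.
\end{proof}

For surfaces we use the following result from \cite[Section~5]{DJMMUW}. It is
used there in a similar way to obtain an additive bound on the queue-number.

\begin{lemma}[\cite{DJMMUW}]\label{lem:genus}
Let $G$ be a connected graph of Euler genus $g$, let $r\in V(G)$, and let $f(v)$
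be the distance from $r$ to $v$ in $G$. There are a set $Z\subseteq V(G)$, a
connected planar graph $G^+$ containing $G-Z$ as a subgraph, and a vertex $r^+$
of $G^+$, such that:
\begin{itemize}
\item for each $d$, at most $2g$ vertices $v\in Z$ have $f(v)=d$; and
\item every $v\in V(G)\setminus Z$ is at distance $f(v)$ from $r^+$ in $G^+$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
We may assume that $G$ is connected. Apply Lemma~\ref{lem:genus}, and let $\psi$
be the restriction to $V(G)\setminus Z$ of the colouring given by
Proposition~\ref{prop:colour} for $G^+$ and $r^+$. Extend $\psi$ to $Z$ using
$2g$ new colours, so that vertices of $Z$ with the same value of $f$ get different
colours. Then $\phi(v)=(w(f(v)),\psi(v))$ uses at most $4(104+2g)=8g+416$
colours.

Let $v_1,\dots,v_{2t}$ be a repetitive lazy walk in $G$. If it avoids $Z$, it is
a repetitive lazy walk in $G^+$, so $v_i=v_{t+i}$ for some $i$. Otherwise, for
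some $i$, both $v_i$ and $v_{t+i}$ lie in $Z$. They have the same value of
$\psi$, and by Lemma~\ref{lem:word} they have the same value of $f$. Hence they
are equal.
\end{proof}

\section{The lower bound}

Bar\'at and Varj\'u \cite{BV} constructed an outerplanar graph $J$ with
$\pi(J)\ge7$. Ochem's bound combines $J$ with repetitive paths on four vertices,
adapting a star colouring construction of Albertson, Chappell, Kierstead,
K\"undgen and Ramamurthi \cite{ACKKR}. We use the same ingredients, together with
an edge count that forces a repetitive path on six vertices.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M$ be a maximal outerplanar graph containing $24$ vertex-disjoint copies of
$J$ as subgraphs. Let $n=|V(M)|$, so that $M$ has $2n-3$ edges.

Start with one vertex $z$, of generation $0$. For $d=0,1,2$ in turn, and for each
vertex $v$ of generation $d$, add a new copy $M_v$ of $M$ and join $v$ to all its
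vertices. These vertices have generation $d+1$ and are called the \emph{children}
of $v$. Each block of the resulting graph $G$ is an outerplanar graph together
with one dominating vertex. So $G$ is planar.

Suppose that $\phi$ is a nonrepetitive colouring of $G$ from a palette of $11$
colours. It is a proper colouring. For $v$ of generation at most $2$, let $C(v)$
be the set of colours on the children of $v$. Since $M_v$ contains $J$, at most
four colours of the palette are missing from $C(v)$. One of them is $\phi(v)$.

Say that a neighbour $u$ of $v$ is \emph{unique at $v$} if no other neighbour of
$v$ has colour $\phi(u)$. Then
\begin{equation}\label{eq:unique}
\text{for every edge $uv$, either $u$ is unique at $v$ or $v$ is unique at $u$.}
\end{equation}
Indeed, otherwise there is a path $u',v,u,v'$ with $\phi(u')=\phi(u)$ and
$\phi(v')=\phi(v)$, and this path is repetitive.

Call a child of a vertex \emph{repeated} if another child of that vertex has the
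same colour. Each vertex has at most $10$ children that are not repeated. If $v$
is a repeated child of $x$, then $x$ is unique at $v$ by \eqref{eq:unique}, so no
child of $v$ has colour $\phi(x)$. Call a vertex $v$ of generation $2$
\emph{good} if $\phi(z)\in C(v)$.

\medskip\noindent\emph{Claim. If $x$ is a repeated child of $z$, then at least
seven colours appear on good children of $x$.}

\smallskip
For a child $v$ of $x$, let $s(v)$ be the number of neighbours of $v$ in $M_x$
that are unique at $v$. By \eqref{eq:unique},
\[
\sum_{v\in V(M_x)}s(v)\ge2n-3.
\]
The colours of these $s(v)$ neighbours, together with $\phi(v)$, are $s(v)+1$
distinct colours missing from $C(v)$. They all belong to $C(x)$, whereas the two
distinct colours $\phi(x)$ and $\phi(z)$ do not. Since at most four colours are
missing from $C(v)$, we obtain:
\begin{itemize}
\item $s(v)\le3$ in all cases;
\item $s(v)\le2$ if $v$ is repeated, since $\phi(x)$ is then also missing;
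\item $s(v)\le1$ if $v$ is repeated and not good, since $\phi(x)$ and $\phi(z)$
are then both missing.
\end{itemize}
Let $q$ be the number of children of $x$ that are repeated and not good. Then
$2n-3\le2n+10-q$, so $q\le13$. Hence at most $23$ children of $x$ are not good.
One of the $24$ copies of $J$ in $M_x$ therefore consists of good vertices. This
proves the claim.

\medskip
Some copy of $J$ in $M_z$ consists of repeated children of $z$. So there is a set
$S$ of seven colours such that each $\alpha\in S$ is the colour of a repeated
child $x_\alpha$ of $z$. Let $K_\alpha$ be the set of colours on good children of
$x_\alpha$. By the claim, $K_\alpha$ contains at least seven of the nine colours
other than $\alpha$ and $\phi(z)$. Thus at most $7\cdot2=14$ ordered pairs
$(\alpha,\beta)$ of distinct elements of $S$ have $\beta\notin K_\alpha$. Since
$\binom72=21>14$, there are distinct $\alpha,\beta\in S$ with $\beta\in K_\alpha$
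and $\alpha\in K_\beta$.

Let $u$ be a child of $x_\beta$ with colour $\alpha$. Let $v$ be a good child of
$x_\alpha$ with colour $\beta$, and let $v'$ be a child of $v$ with colour
$\phi(z)$. The path
\[
u,\ x_\beta,\ z,\ x_\alpha,\ v,\ v'
\]
has colours $\alpha,\beta,\phi(z),\alpha,\beta,\phi(z)$. It is repetitive, which
is a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACKKR}
M.~O. Albertson, G.~G. Chappell, H.~A. Kierstead, A.~K\"undgen and R.~Ramamurthi.
Coloring with no 2-colored $P_4$'s.
\emph{Electron. J. Combin.} 11 (2004), \#R26.

\bibitem{AGHR}
N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak and O.~Riordan.
Nonrepetitive colorings of graphs.
\emph{Random Structures Algorithms} 21 (2002), 336--346.

\bibitem{BV}
J.~Bar\'at and P.~P. Varj\'u.
On square-free vertex colorings of graphs.
\emph{Studia Sci. Math. Hungar.} 44 (2007), 411--422.

\bibitem{DEJWW}
V.~Dujmovi\'c, L.~Esperet, G.~Joret, B.~Walczak and D.~R. Wood.
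Planar graphs have bounded nonrepetitive chromatic number.
\emph{Advances in Combinatorics} 2020:5. arXiv:1904.05269.

\bibitem{DFJW}
V.~Dujmovi\'c, F.~Frati, G.~Joret and D.~R. Wood.
Nonrepetitive colourings of planar graphs with $O(\log n)$ colours.
\emph{Electron. J. Combin.} 20(1) (2013), \#P51. arXiv:1202.1569.

\bibitem{DJMMUW}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM} 67(4) (2020), \#22. arXiv:1904.04791.

\bibitem{KP}
A.~K\"undgen and M.~J. Pelsmajer.
Nonrepetitive colorings of graphs of bounded tree-width.
\emph{Discrete Math.} 308 (2008), 4473--4478.

\bibitem{PS}
Mi.~Pilipczuk and S.~Siebertz.
Polynomial bounds for centered colorings on proper minor-closed graph classes.
\emph{J. Combin. Theory Ser. B} 151 (2021), 111--147.

\bibitem{Wood}
D.~R. Wood.
Nonrepetitive graph colouring.
\emph{Electron. J. Combin.}, Dynamic Survey DS24 (2021). arXiv:2009.02001.

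\end{thebibliography}
\end{document}
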